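\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\w}{\mathbf w}
\newcommand{\1}{\mathbf 1}
\newcommand{\cp}{\operatorname{Cap}}
\newcommand{\var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Capacity of the range of an arbitrary random walk in dimension $5$}
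\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic variance of the capacity of the range for every genuinely five-dimensional random walk, with no symmetry or moment assumption. For a centered walk with covariance matrix $\Gamma$ it equals $\gamma^4 n\log n/(12\pi^4\det\Gamma)$, where $\gamma$ is the constant in the law of large numbers. For all other walks it is $o(n\log n)$, and at least of order $n$. In every case we prove an almost sure invariance principle, and hence a central limit theorem and a law of the iterated logarithm. The proof compares the capacity with the Green energy of the path, whose variance is computed by Fourier analysis.
\end{abstract}

\section{Introduction}

Let $S_n=X_1+\dots+X_n$ be a random walk on $\Z^d$, whose steps are independent copies of a vector $X$ with law $\mu$, and let $\RR_n=\{S_0,\dots,S_n\}$ be its range. The number of sites in $\RR_n$ obeys a law of large numbers, due to Dvoretzky and Erd\H os \cite{DE}. Its fluctuations were described by Jain and Pruitt \cite{JP} for $d\ge3$ and by Le Gall \cite{LG} for $d=2$. Dimension three is critical. There the variance carries a slowly varying correction, and the central limit theorem of Jain and Pruitt needs no moment assumption.

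This paper is about the capacity of the range,
$$C_n:=\cp(\RR_n),\qquad\text{where}\quad \cp(A):=\sum_{x\in A}\bP_x[S_k\notin A\text{ for all }k\ge1],$$
for which the critical dimension is five. Jain and Orey \cite{JO} showed that $C_n/n$ converges to a constant $\gamma$. For the simple random walk, limit laws were found in \cite{Chang} for $d=3$, in \cite{ASS19} for $d=4$, and in \cite{ASS18} for $d\ge6$. Dimension five was settled by Schapira \cite{Sch}. For a symmetric irreducible walk with a finite fifth moment, he proved that $\var(C_n)\sim\sigma^2n\log n$ and deduced a central limit theorem. His constant $\sigma^2$ arises as a sum of Brownian integrals, which are shown to be positive but are not evaluated.

Later work in dimension five has concentrated on the simple random walk. Dembo and Okada \cite{DO} proved the law of the iterated logarithm, and Adhikari and Park \cite{AP} a moderate deviation principle. Both take the variance from \cite{Sch}. Central limit theorems are also known away from the critical case, for symmetric $\alpha$-stable walks with $d>5\alpha/2$ \cite{CSS} and for symmetric walks on groups of growth index at least six \cite{MSS}.

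Here we remove both hypotheses of \cite{Sch} and identify the variance. \emph{Our only assumption is that the support of $\mu$ generates the group $\Z^5$.} Any lattice walk whose support spans $\R^5$ has this form after a linear change of coordinates, which leaves $C_n$ unchanged. Let $G(x)=\sum_{k\ge0}\bP[S_k=x]$ be the Green's function, and set
$$h(x):=\sum_yG(y)G(y-x),\qquad \Lambda_n:=\sum_{k=0}^{n-1}\E\big[h(S_k)^2\big],\qquad \sigma_n^2:=\var(C_n).$$
Thus $h(x)$ is the mean number of intersections of two independent walks started at $0$ and $x$. The constant $\gamma=\lim\E[C_n]/n$ is always positive (Lemma \ref{lem.weights}).

\begin{theoremA}
The following hold as $n\to\infty$.
\begin{itemize}
\item[(i)] If $\Lambda_n\to\infty$, then $\sigma_n^2\sim4\gamma^4\,n\Lambda_n$.
\item[(ii)] If $\Lambda_n$ is bounded, then $\sigma_n^2/n$ has a positive and finite limit.
\item[(iii)] If $X$ is centered and square integrable, with covariance matrix $\Gamma$, then
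$$\sigma_n^2\sim\frac{\gamma^4}{12\pi^4\det\Gamma}\;n\log n .$$
For every other walk, $\sigma_n^2=o(n\log n)$.
\end{itemize}
\end{theoremA}

So the order $n\log n$ occurs exactly for centered walks with a finite second moment. For the simple random walk the constant is $3125\gamma^4/(12\pi^4)$. Intermediate orders such as $n\log\log n$ also occur (Remark \ref{rem.example}). The fluctuations are Gaussian in all cases.

\begin{theoremB}
On an enlarged probability space there is a standard Brownian motion $\beta$ such that almost surely
$$C_n-\gamma n=\beta(\sigma_n^2)+O\big(\sigma_n(\log n)^{-1/5}\big).$$
In particular $\big((C_{\lfloor nt\rfloor}-\gamma nt)/\sigma_n\big)_{0\le t\le1}$ converges in law to Brownian motion, and almost surely
$$\limsup_{n\to\infty}\ \pm\frac{C_n-\gamma n}{\sigma_n\sqrt{2\log\log n}}=1 .$$
\end{theoremB}

The proof in \cite{Sch} rests on sharp asymptotics for intersection probabilities. These use pointwise estimates on $G$ that are not available in our setting. We compare $C_n$ instead with the Green energy of the path,
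$$\EE_n:=\sum_{0\le i<j\le n}g(S_j-S_i),\qquad g(x):=G(x)+G(-x).$$

\begin{theoremC}
The sequence $\var(C_n+\gamma^2\EE_n)/n$ has a finite limit.
\end{theoremC}

Any superlinear part of the variance therefore comes from $\EE_n$, whose variance has an exact Fourier expression. The same formula holds for all walks in Theorem A(i) for the following reason: on all dyadic scales, except for some whose total contribution is finite, the walk looks like a centered Gaussian one. Its covariance matrix may change slowly from scale to scale.

Several ingredients are borrowed. Dyadic splitting of the range goes back to Le Gall \cite{LG}. Averaging the escape probabilities in the interaction of two ranges was done for the simple random walk in \cite{ASS19} and \cite{AP}; we need a version with a polynomial error that holds for all walks. The energy $\EE_n$ plays the role that the self-intersection local time, studied by Yor \cite{Yor}, plays in dimension three. Theorem B is derived by Skorokhod embedding of blocks, as in \cite{BK} and \cite{DO}.

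Section \ref{sec.prelim} contains notation and basic estimates. Section \ref{sec.scheme} reduces Theorem A to three propositions. These are proved in Sections \ref{sec.reduction}, \ref{sec.energy} and \ref{sec.lower}, and the first one contains Theorem C. Theorem B is proved in Section \ref{sec.B}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation}
We extend $S$ to a two-sided walk with i.i.d.\ increments $X_k=S_k-S_{k-1}$, $k\in\Z$, and write $\RR[i,j]=\{S_i,\dots,S_j\}$. The laws of the walks started at $x$ with steps distributed as $X$ and $-X$ are $\bP_x$ and $\hP_x$. The first times $k\ge0$ and $k\ge1$ at which a walk is in $A$ are $H_A$ and $H_A^+$. For $x\in A$ we put $e_A(x)=\bP_x[H_A^+=\infty]$ and $\hat e_A(x)=\hP_x[H_A^+=\infty]$. Both vanish outside $A$.

Let $p_k(x)=\bP[S_k=x]$, $G_m=\sum_{k\ge m}p_k$ and $g_m(x)=G_m(x)+G_m(-x)$. The scalar product of $\ell^2(\Z^5)$ is $\langle\cdot,\cdot\rangle$, and $|\cdot|$ denotes the Euclidean norm or the Lebesgue measure. Integrals in $\theta$ or $\eta$ are taken against $d\theta/(2\pi)^5$, over $\T=[-\pi,\pi]^5$ unless another domain is shown. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\mu$ and on the exponent of an $L^p$ norm.

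\subsection{Characteristic function and Green's function}
Set
$$\varphi(\theta)=\E[e^{i\theta\cdot X}],\qquad a=1-\varphi,\qquad q=|a|^{1/2},\qquad \alpha_m=\sum_{r=0}^{m-1}\varphi^r .$$
Then $|\alpha_m|\le\min(m,2/|a|)$, and $|\varphi|<1$ almost everywhere. Moreover
\begin{equation}\label{a.lower}
|a|^2\le2\Re a,\qquad \Re a(\theta)\gtrsim|\theta|^2\quad(\theta\in\T).
\end{equation}
For the second bound, take a finite generating subset $F$ of the support. The function $\sum_{x\in F}\mu(x)(1-\cos\theta\cdot x)$ vanishes on $\T$ only at $0$, where its Hessian is positive definite.

We have $a(\theta)+a(\eta)-a(\theta+\eta)=\E[(1-e^{i\theta\cdot X})(1-e^{i\eta\cdot X})]$. By Cauchy--Schwarz this has modulus at most $2q(\theta)q(\eta)$. Hence
\begin{equation}\label{subadd}
q(\theta+\eta)\le q(\theta)+q(\eta),\qquad q(-\theta)=q(\theta).
\end{equation}
For $\ell\ge0$ and $n\ge1$ define
$$B_\ell=\{\theta\in\T:q(\theta)\le2^{1-\ell}\},\qquad v_\ell=2^{5\ell}|B_\ell|,\qquad L=\lfloor\log_4n\rfloor,\qquad V_n=\sum_{\ell=0}^{L}v_\ell^2 .$$
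Note that $B_0=\T$. By \eqref{a.lower}, $B_\ell$ lies in a Euclidean ball of radius $O(2^{-\ell})$ around $0$. By \eqref{subadd}, $2B_{\ell+1}\subset B_\ell$ for large $\ell$. Therefore
\begin{equation}\label{v.mono}
0<v_k\lesssim v_\ell\lesssim1\quad(k\ge\ell),\qquad \int_{B_\ell}q^{-s}\lesssim v_\ell\,2^{(s-5)\ell}\quad(s=2,4).
\end{equation}

\begin{lemma}\label{lem.green}
For $m\ge0$,
$$\|G_m\|_\infty\lesssim(1+m)^{-3/2},\qquad \|G_m\|_2\lesssim(1+m)^{-1/4},\qquad \langle G_m,g\rangle\lesssim(1+m)^{-1/2}.$$
\end{lemma}
\begin{proof}
The lazy version of $S$ has characteristic function $1-a/2$, and $|1-a/2|^2\le1-\frac12\Re a$. By \eqref{a.lower} its transition probabilities at time $k\ge1$ are $O(k^{-5/2})$. It follows the path of $S$ and makes its $m$-th move no earlier than time $m$. Summing over $k\ge m$ gives the first bound.

Since $\|G_m-G_{2m}\|_1=m$, we get $\|G_m-G_{2m}\|_2\lesssim m^{-1/4}$ for $m\ge1$. A dyadic sum gives the second bound. Finally $\langle G_m,g\rangle\le2m\|G_m\|_\infty+2\|G_m\|_2^2$.
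\end{proof}

The Fourier transform of $G_m$ is $\varphi^m/a$, so
\begin{equation}\label{fourier}
g_m(x)=\int\hat g_m(\theta)e^{i\theta\cdot x},\qquad \hat g_m=2\Re\frac{\varphi^m}{a},\qquad h(x)=\int|a(\theta)|^{-2}e^{i\theta\cdot x}.
\end{equation}
In particular $\hat g:=\hat g_0\ge0$. The functions $G$ and $G*g$ vanish at infinity, since $G\in\ell^2$.

\subsection{Basic tools}
For finite $A$, the last exit decomposition gives $\bP_x[H_A<\infty]=\sum_yG(y-x)e_A(y)$ and $\hP_y[H_A<\infty]=\sum_x\hat e_A(x)G(y-x)$. For finite $U\supset A$, evaluate $\sum_{x,y}\hat e_A(x)G(y-x)e_U(y)$ by summing first in $y$, and then first in $x$. The case $U=A$ shows that $\sum_x\hat e_A(x)=\cp(A)$. The general case then reads
\begin{equation}\label{cap.dual}
\cp(A)=\sum_{y\in U}\hP_y[H_A<\infty]\,e_U(y).
\end{equation}
Taking $U=A\cup\{y\}$ we obtain
\begin{equation}\label{delta}
\cp(A\cup\{y\})-\cp(A)=\delta_A(y):=\hP_y[H_A=\infty]\cdot\bP_y[H^+_{A\cup\{y\}}=\infty].
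\end{equation}
Taking $U=A\cup B$, and applying \eqref{cap.dual} to both $A$ and $B$, we find that $\chi(A,B):=\cp(A)+\cp(B)-\cp(U)$ is nonnegative and satisfies
\begin{equation}\label{chi}
\chi(A,B)=\sum_{x\in A,\,y\in B}\Big(\hat e_A(x)G(y-x)e_U(y)+\hat e_B(y)G(x-y)e_U(x)\Big)-\sum_{x\in A\cap B}e_U(x).
\end{equation}
(For the symmetric case see \cite[Proposition 1.6]{ASS19}.) In particular
\begin{equation}\label{chi.I}
0\le\chi_{n,n'}:=\chi(\RR[-n,0],\RR[0,n'])\le I_{n,n'}:=\sum_{i=-n}^0\sum_{j=0}^{n'}g(S_j-S_i).
\end{equation}

For $1\le m\le\infty$ define the weights
$$w_i^m=\1\{S_i\notin\RR[i+1,i+m]\}\,e_{\RR[i-m,i+m]}(S_i),$$
and define $\hat w_i^m$ in the same way with $\hat e$ in place of $e$. They decrease with $m$.

\begin{lemma}\label{lem.weights}
One has $\E[w_0^\infty]=\E[\hat w_0^\infty]=\gamma>0$. Let $J$ be an interval of at most $r$ integers and $m=\lceil\sqrt r\rceil$. Suppose that $\xi_i\in[0,1]$, $i\in J$, are random variables with $w_i^\infty\le\xi_i\le w_i^m$ whenever $[i-m,i+m]\subset J$. Then
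$$\E\Big|\sum_{i\in J}(\xi_i-\gamma)\Big|\lesssim r^{3/4}.$$
The same holds with $\hat w$ in place of $w$.
\end{lemma}
\begin{proof}
A union bound gives $\E[w_i^m-w_i^\infty]\le G_m(0)+\langle G_m,g\rangle\lesssim m^{-1/2}$. The sequence $(w_i^m)_i$ is stationary and $2m$-dependent. Hence
$$\E\Big|\sum_{i\in J}(\xi_i-\E[w_0^\infty])\Big|\lesssim m+rm^{-1/2}+\sqrt{rm}\lesssim r^{3/4},$$
and likewise for $\hat w$. Now $C_n=\sum_{i=0}^n\1\{S_i\notin\RR[i+1,n]\}e_{\RR_n}(S_i)$, and the same identity holds with $\hat e$. Applying the last display to these two sums identifies both expectations with $\gamma$.

For positivity, let $K=2\langle G,g\rangle$ and $A=\{y\in\RR_n:\sum_{k=0}^nG(y-S_k)\le K\}$. By Markov's inequality, $\bP[S_j\in A]\ge1/2$ for $0\le j\le n$. On the other hand,
$$\#\{0\le k\le n:S_k\in A\}\le\sum_{k=0}^n\sum_yG(y-S_k)e_A(y)\le K\cp(A)\le KC_n .$$
So $\gamma\ge1/(2K)$.
\end{proof}

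The next proof adapts a classical moment bound for intersection local times (see \cite{Chen}).

\begin{lemma}\label{lem.moments}
For every integer $p\ge1$, one has $\|I_{n,n}\|_p\lesssim\sqrt{nV_n/\log(2n)}\lesssim\sqrt n$.
\end{lemma}
\begin{proof}
Let $u=p_0+\dots+p_n$ and $P(x_1,\dots,x_p)=\prod_{k=1}^pu(x_k-x_{k-1})$, with $x_0=0$. Since $\hat g\ge0$, the form
$$Q(f,f')=\sum_{x,y\in(\Z^5)^p}f(x)f'(y)\prod_{k=1}^pg(x_k-y_k)$$
is positive semidefinite. It is invariant under a simultaneous permutation or sign change of the variables. Order the times in each of the two independent halves of the walk. This bounds $\E[I_{n,n}^p]$ by a sum of $(p!)^2$ terms $Q(f,f')$, in which $f$ and $f'$ are obtained from $P$ by such operations. By Cauchy--Schwarz each term is at most $Q(P,P)$.

Summing successively over $(x_p,y_p),\dots,(x_1,y_1)$ gives $Q(P,P)\le b^p$, where
$$b=\sup_z\sum_{x,y}u(x)u(y)g(z+x-y)\le\int\hat g\,|\alpha_{n+1}|^2\lesssim\int q^{-2}\min(n,q^{-2})^2 .$$
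By \eqref{v.mono}, $b\lesssim\sum_{\ell\le L}2^\ell v_\ell\lesssim2^{L/2}+2^Lv_{\lfloor L/2\rfloor}$. It remains to note that $(L+1)v_{\lfloor L/2\rfloor}^2\lesssim V_n$ and $1\lesssim V_n\lesssim L+1$.
\end{proof}

\section{Scheme of proof of Theorem A}\label{sec.scheme}

For $M\ge0$, let $\EE_n^M$ be defined as $\EE_n$, with $g_M$ in place of $g$. Theorem C is the case $M=0$ of our first proposition.

\begin{proposition}\label{prop.reduction}
For every $M\ge0$, the sequence $\var(C_n+\gamma^2\EE_n^M)/n$ has a finite limit.
\end{proposition}

The second one describes the variance of the energy.

\begin{proposition}\label{prop.energy}
\begin{itemize}
\item[(i)] If $V_n\to\infty$, then $\Lambda_n\sim cV_n$ for some $c>0$, and $\var(\EE_n)\sim4n\Lambda_n$.
\item[(ii)] If $V_n$ is bounded, then so is $\Lambda_n$, and $\sup_{n\ge1}\var(\EE_n^M)/n\to0$ as $M\to\infty$.
\item[(iii)] The ratio $\Lambda_n/\log n$ tends to $1/(48\pi^4\det\Gamma)$ if $X$ is centered and square integrable, and to $0$ otherwise.
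\end{itemize}
\end{proposition}

The third one excludes degeneracy.

\begin{proposition}\label{prop.lower}
The sequence $\sigma_n^2/n$ does not tend to zero.
\end{proposition}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop.energy}, $\Lambda_n$ is bounded if and only if $V_n$ is. If both diverge, Theorem C gives $\sigma_n=\gamma^2\var(\EE_n)^{1/2}+O(\sqrt n)$, and (i) follows. If both are bounded, then as $M\to\infty$ the convergent sequences $\var(C_n+\gamma^2\EE^M_n)^{1/2}/\sqrt n$ approximate $\sigma_n/\sqrt n$ uniformly in $n$. So $\sigma_n^2/n$ has a finite limit, which is positive by Proposition \ref{prop.lower}. Part (iii) follows from (i), (ii) and Proposition \ref{prop.energy}(iii).
\end{proof}

This argument also shows that for every walk there is a constant $c>0$ such that
\begin{equation}\label{sigma.V}
\sigma_n^2\sim c\,nV_n .
\end{equation}
Since $V_n$ is nondecreasing and $V_{4n}-V_n=O(1)$, the sequence $\sigma_n^2$ is regularly varying with index one.

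\section{Proof of Proposition \ref{prop.reduction}}\label{sec.reduction}

The main step is to average the escape probabilities in \eqref{chi}.

\begin{lemma}\label{lem.cross}
For $1\le n,n'\le N$, one has $\E|\chi_{n,n'}-\gamma^2I_{n,n'}|\lesssim N^{1/2-1/96}$.
\end{lemma}
\begin{proof}
Apply \eqref{chi} to $A=\RR[-n,0]$ and $B=\RR[0,n']$. The mean of its last term is at most $\sum_{i\ge0}G_i(0)<\infty$. Index each site of $A$ and of $B$ by its last visit in the corresponding time interval. The double sum then becomes a sum of two expressions
$$\sum_{i=-n}^0\sum_{j=0}^{n'}\xi_i\zeta_j\,G(\pm(S_j-S_i)),$$
one for each sign. Both $(\xi_i)$ and $(\zeta_j)$ satisfy the hypothesis of Lemma \ref{lem.weights} on every subinterval, one with $w$ and the other with $\hat w$. It suffices to bound the $L^1$ norm of $\sum_{i,j}(\xi_i\zeta_j-\gamma^2)G(\pm(S_j-S_i))$. Let $M=\lceil N^{47/48}\rceil$, $r=\lceil N^{1/6}\rceil$ and $f(x)=G_M(\pm x)$.

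\underline{Step 1.} Replace $G(\pm\,\cdot)$ by $f$. By Lemma \ref{lem.green}, the error in $L^1$ is at most
\begin{equation}\label{smooth}
\sum_{i\ge0}\langle G_i,g-g_M\rangle\lesssim\sum_{i\ge0}\min\big((1+i)^{-1/2},M(1+i)^{-3/2}\big)\lesssim\sqrt M .
\end{equation}

\underline{Step 2.} Partition $\{-n,\dots,0\}$ and $\{0,\dots,n'\}$ into $O(N/r)$ intervals of at most $r$ integers. Let $i'$ and $j'$ be the points closest to $0$ in the intervals containing $i$ and $j$. We replace $f(S_j-S_i)$ by $f(S_{j'}-S_{i'})$. The difference of the two arguments is independent of $S_{j'}-S_{i'}$, and has the law of $S_t$ for some $t\le2r$. Since $p_t*G_M=G_{M+t}$,
$$\E\|f(\cdot+S_t)-f\|_2^2=2\langle G_M,G_M-G_{M+t}\rangle\le2t\|G_M\|_\infty\lesssim rM^{-3/2}.$$
So the function $F(x)=\sum_{t\le2r}\E|f(x+S_t)-f(x)|$ satisfies $\|F\|_2\lesssim r^{3/2}M^{-3/4}$. Given $i'$, $j'$ and $t$, there are at most $r$ pairs $(i,j)$. The error in $L^1$ is therefore at most
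$$r\sum_{i',j'}\langle p_{j'-i'},F\rangle\le r\|F\|_2\sum_{k=0}^N\|G_k\|_2\lesssim r^{5/2}(N/M)^{3/4}\lesssim N^{5/12+1/64}.$$

\underline{Step 3.} The kernel is now constant on each product $J\times J'$ of two intervals, and it is $O(M^{-3/2})$. Lemma \ref{lem.weights} gives $\E|\sum_{J\times J'}(\xi_i\zeta_j-\gamma^2)|\lesssim r^{7/4}$. So what remains has $L^1$ norm
$$O\big((N/r)^2M^{-3/2}r^{7/4}\big)=O(N^{1/2-1/96}).$$
The errors in Steps 1 and 2 are also $O(N^{1/2-1/96})$.
\end{proof}

\begin{lemma}\label{lem.additive}
Let $W(i,j)=F_{j-i}(X_{i+1},\dots,X_j)$, $i<j$, be square integrable. Assume that for some $\varepsilon>0$ and all $i<j<k$,
$$\|W(i,k)-W(i,j)-W(j,k)\|_2\lesssim(k-i)^{1/2-\varepsilon}.$$
Then $\var(W(0,n))/n$ has a finite limit.
\end{lemma}
\begin{proof}
Fix $m$, and cut $[0,n]$ into intervals of length $m$ and at most one shorter interval. Merge neighboring intervals in pairs, in successive rounds, until only $[0,n]$ is left. Round $t\ge0$ has at most $n/(2^tm)$ mergers. Their additivity defects are independent, and have $L^2$ norm $O((2^tm)^{1/2-\varepsilon})$. So the standard deviation of the sum of all defects is $O(\sqrt n\,m^{-\varepsilon})$. Consequently the upper and lower limits of $(\var(W(0,n))/n)^{1/2}$ are both within $O(m^{-\varepsilon})$ of $(\var(W(0,m))/m)^{1/2}$. Now let $m\to\infty$.
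\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.reduction}]
Fix $M$, and let $W(i,j)=\cp(\RR[i,j])+\gamma^2\sum_{i\le k<l\le j}g_M(S_l-S_k)$. For $1\le n,n'\le N$,
$$\Delta:=W(-n,n')-W(-n,0)-W(0,n')=-\chi_{n,n'}+\gamma^2\sum_{-n\le i<0<j\le n'}g_M(S_j-S_i).$$
The last sum differs from $I_{n,n'}$ by $O(1+\sqrt M)$ in $L^1$, by \eqref{smooth} and because $\langle G,g\rangle<\infty$. So Lemma \ref{lem.cross} gives $\|\Delta\|_1\lesssim N^{1/2-1/96}$, with a constant depending on $M$. Also $|\Delta|\le I_{N,N}$, so $\|\Delta\|_4\lesssim\sqrt N$ by Lemma \ref{lem.moments}. H\"older's inequality yields
$$\|\Delta\|_2\le\|\Delta\|_1^{1/3}\|\Delta\|_4^{2/3}\lesssim N^{1/2-1/288},$$
and Lemma \ref{lem.additive} applies.
\end{proof}

\section{Proof of Proposition \ref{prop.energy}}\label{sec.energy}

\subsection{An orthogonal decomposition}
We use a grouped form of Hoeffding's decomposition \cite{Hoe}. Insert \eqref{fourier} into the definition of $\EE_n^M$. In the product $\prod_{i<k\le j}e^{i\theta\cdot X_k}$, write each factor as $\varphi+(e^{i\theta\cdot X_k}-\varphi)$ and expand. Group the terms according to the first and last index at which the centered summand is chosen. This gives
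$$\EE_n^M-\E[\EE_n^M]=\sum_{k=1}^nF_k+\sum_{1\le k<l\le n}F_{k,l},$$
where
\begin{align*}
F_k&=\int\hat g_M\,\alpha_k\alpha_{n-k+1}\,(e^{i\theta\cdot X_k}-\varphi),\\
F_{k,l}&=\int\hat g_M\,\alpha_k\alpha_{n-l+1}\,(e^{i\theta\cdot X_k}-\varphi)\,e^{i\theta\cdot(S_{l-1}-S_k)}\,(e^{i\theta\cdot X_l}-\varphi).
\end{align*}
These variables are real. Each one has mean zero in the first increment on which it depends, and also in the last. So they are pairwise orthogonal, and
\begin{equation}\label{var.exact}
\var(\EE_n^M)=\sum_{k=1}^n\E[F_k^2]+n\iint\Psi_n^M,\qquad \Psi_n^M=\frac1n\,\hat g_M(\theta)\hat g_M(\eta)D^2K_n .
\end{equation}
Here $D=\varphi(\theta+\eta)-\varphi(\theta)\varphi(\eta)$ and, with $\omega_m=\alpha_m(\theta)\alpha_m(\eta)$,
$$K_n=\sum_{1\le k<l\le n}\omega_k\,\omega_{n-l+1}\,\varphi(\theta+\eta)^{l-k-1}.$$
In the same way, \eqref{fourier} gives
\begin{equation}\label{Lambda.exact}
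\Lambda_n=\iint\Upsilon_n,\qquad \Upsilon_n=|a(\theta)|^{-2}|a(\eta)|^{-2}\alpha_n(\theta+\eta).
\end{equation}

\subsection{The diagonal terms}
We show that the first sum in \eqref{var.exact} is always $O(n)$. Let
$$\psi(\theta)=|\Im a(\theta)|+\E\big[(1-\cos\theta\cdot X)^{3/2}\big].$$

\begin{lemma}\label{lem.psi}
One has $\int\psi\,|a|^{-7/2}<\infty$.
\end{lemma}
\begin{proof}
For $|y|\le\pi$ and $j\ge0$,
$$(1-\cos2^jy)^{3/2}+|\sin2^jy-2^j\sin y|\lesssim\min(|2^jy|^3,|2^jy|).$$
Also $\sum_{j\ge0}4^{-j}\min(|2^jy|^3,|2^jy|)\lesssim y^2\lesssim1-\cos y$. Take $y=\theta\cdot X$ modulo $2\pi$, and then expectations. This gives
\begin{equation}\label{psi.sum}
\sum_{j\ge0}4^{-j}\psi(2^j\theta)\lesssim|\Im a(\theta)|+\Re a(\theta)\lesssim|a(\theta)| .
\end{equation}
For $1<|\theta|\le2$ put $z_k=4^k|a(2^{-k}\theta)|$ and $\psi_k=4^k\psi(2^{-k}\theta)$. The sequence $(z_k)$ is nondecreasing by \eqref{subadd}, and $z_0\gtrsim1$. Applying \eqref{psi.sum} at $2^{-K}\theta$ gives $\sum_{k\le K}\psi_k\lesssim z_K$. So the indices $k$ with $2^i\le z_k<2^{i+1}$ contribute $O(2^{-5i/2})$ to $\sum_k\psi_kz_k^{-7/2}$, and this series is bounded uniformly in $\theta$. By scaling, its integral over $\{1<|\theta|\le2\}$ equals $\int_{|\theta|\le2}\psi|a|^{-7/2}$. On the rest of $\T$ the integrand is bounded.
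\end{proof}

\begin{lemma}\label{lem.diagonal}
The quantity $\sup_{1\le k\le n<\infty}\E[F_k^2]$ is finite for each $M$, and tends to $0$ as $M\to\infty$.
\end{lemma}
\begin{proof}
We first claim that $|\Im\alpha_m|\lesssim\psi/|a|^2$, uniformly in $m$. If $|a|\ge1/2$ or $|\Im a|\ge|a|/2$, then $\psi\gtrsim|a|$ and the claim is clear. Otherwise $\Re a\ge3|a|/4$, so $|\varphi|^2\le1-|a|$. Then
$$|\Im\alpha_m|\le\sum_{r\ge1}r|\varphi|^{r-1}|\Im a|\lesssim|\Im a|/|a|^2,$$
which proves the claim.

Now $F_k$ is the centered version of $f_1(X_k)+f_2(X_k)$, where
$$f_1(x)=\int\hat g_M\Re(\alpha_k\alpha_{n-k+1})(\cos\theta\cdot x-1),\qquad f_2(x)=-\int\hat g_M\Im(\alpha_k\alpha_{n-k+1})\sin\theta\cdot x .$$
Since $\|\sin\theta\cdot X\|_2\le\sqrt{2|a|}$, the claim and Minkowski's inequality give
$$\|f_2(X)\|_2\lesssim\int|\varphi|^M\psi\,|a|^{-7/2}.$$
By Lemma \ref{lem.psi} this is finite and tends to zero.

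Next, $|f_1(x)|\lesssim U_M(x):=\int|\varphi|^M(1-\cos\theta\cdot x)|a|^{-3}$. Let $J(x)=\int(1-\cos\theta\cdot x)^{3/2}|a|^{-7/2}$, so that $\E[J(X)]<\infty$ by Lemma \ref{lem.psi}. By \eqref{a.lower}, the set $\{|a|\le t\}$ has measure $O(t^{5/2})$. Splitting at $|a|=t$ and using H\"older's inequality, we get for every $t>0$
$$U_0(x)\le2\int_{|a|>t}|a|^{-3}+J(x)^{2/3}\Big(\int_{|a|\le t}|a|^{-2}\Big)^{1/3}\lesssim t^{-1/2}+J(x)^{2/3}t^{1/6}.$$
The choice $t=1/J(x)$ gives $U_0^2\lesssim J$. So $\|U_M(X)\|_2$ is finite, and tends to zero by dominated convergence.
\end{proof}

\subsection{Gaussian scales}
Let $\Gamma_\ell=\E[XX^t\,\1\{|X|\le2^\ell\}]$. These matrices increase with $\ell$, and are positive definite for large $\ell$. For such $\ell$ put $A_\ell=2^{-\ell}\Gamma_\ell^{-1/2}$, so that $\|A_\ell\|\lesssim2^{-\ell}$.

\begin{lemma}\label{lem.scales}
There is a set $\GG$ of integers with $\sum_{\ell\notin\GG}v_\ell^2<\infty$ such that, as $\ell\to\infty$ in $\GG$,
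\begin{itemize}
\item[(a)] $4^\ell a(A_\ell\xi)\to|\xi|^2/2$ for every $\xi\in\R^5$;
\item[(b)] the sets $A_\ell^{-1}B_\ell$ stay in a fixed ball.
\end{itemize}
If $X$ is centered and square integrable, $\GG$ can be taken to contain all large integers. Otherwise $v_\ell\to0$.
\end{lemma}
\begin{proof}
For a centered square integrable $X$, (a) is Taylor's formula and (b) follows from \eqref{a.lower}. Assume from now on that $X$ is not of this type.

\underline{Step 1.} Let $T_\ell=4^\ell\sup_{|\theta|\le2^{-\ell}}|a(\theta)|$, which is nondecreasing by \eqref{subadd}. Let $m_\ell=\E[X\1\{|X|\le2^\ell\}]$. Averaging $\Re a$ over the ball $\{|\theta|\le2^{-\ell}\}$ gives $\E[\min(|X|^2,4^\ell)]\lesssim T_\ell$. In this ball we also have $|\theta\cdot m_\ell|\le|\Im a(\theta)|+4^{-\ell}\E[\min(|X|^2,4^\ell)]$. Hence
\begin{equation}\label{trunc}
\operatorname{tr}\Gamma_\ell+4^\ell\,\bP[|X|>2^\ell]+2^\ell|m_\ell|\lesssim T_\ell .
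\end{equation}
If $T_\ell$ were bounded, $X$ would be centered and square integrable. So $T_\ell\to\infty$.

\underline{Step 2.} By continuity, for each integer $0\le j\le\sqrt{T_\ell}/5$ there is $\theta_j$ with $|\theta_j|\le2^{-\ell}$ and $q(\theta_j)=5j2^{-\ell}$. By \eqref{subadd} the sets $\theta_j+B_\ell$ are disjoint. They all lie in a ball of radius $O(2^{-\ell})$. Therefore
\begin{equation}\label{packing}
v_\ell\lesssim T_\ell^{-1/2},
\end{equation}
and in particular $v_\ell\to0$.

\underline{Step 3.} For large $j$, consider the finite interval $P_j=\{\ell:2^j\le T_\ell<2^{j+1}\}$. For $\ell\in P_j$ write $\ell_\pm=\ell\pm2j$. Put $\ell$ in $\GG$ if
$$\ell_-,\ell_+\in P_j\qquad\text{and}\qquad\det\Gamma_{\ell_+}\le(1+1/j)\det\Gamma_{\ell_-}.$$
By \eqref{trunc}, the nondecreasing sequence $\log\det\Gamma_\ell$ varies by $O(j)$ on $P_j$. Its increments over the windows of length $4j$ contained in $P_j$ thus have sum $O(j^2)$. It follows that $P_j\setminus\GG$ has $O(j^3)$ elements. By \eqref{packing}, $\sum_{\ell\notin\GG}v_\ell^2\lesssim1+\sum_jj^32^{-j}<\infty$.

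\underline{Step 4.} Let $\ell\in\GG\cap P_j$, and note that $j\to\infty$ with $\ell$. The eigenvalues of $\Gamma_{\ell_-}^{-1}\Gamma_{\ell_+}$ are at least $1$, and their product is at most $1+1/j$. So
\begin{equation}\label{flat}
\Gamma_{\ell_-}\le\Gamma_\ell\le\Gamma_{\ell_+}\le(1+1/j)\Gamma_{\ell_-}.
\end{equation}
Fix $\xi$ and let $\theta=A_\ell\xi$. Then $|\theta|=O(2^{-\ell})$ and $4^\ell\,\theta\cdot\Gamma_\ell\theta=|\xi|^2$. Write
$$a(\theta)=-i\theta\cdot m_{\ell_+}+O\big(\bP[|X|>2^{\ell_+}]\big)+\E\big[(1-e^{i\theta\cdot X}+i\theta\cdot X)\1\{|X|\le2^{\ell_+}\}\big].$$
By \eqref{trunc} at $\ell_+$, the first two terms are $O(2^{-j}4^{-\ell})$. In the expectation, the event $\{|X|>2^{\ell_-}\}$ contributes at most $\theta\cdot(\Gamma_{\ell_+}-\Gamma_{\ell_-})\theta=O(4^{-\ell}/j)$. On its complement $|\theta\cdot X|=O(4^{-j})$, so the contribution is $(\frac12+o(1))\,\theta\cdot\Gamma_{\ell_-}\theta$. With \eqref{flat}, this proves (a).

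Finally let $\theta\in B_\ell$, with $\ell$ large. Then $|\theta\cdot X|\le1$ on $\{|X|\le2^{\ell_-}\}$, so
$$4^{1-\ell}\ge\Re a(\theta)\ge\tfrac14\,\theta\cdot\Gamma_{\ell_-}\theta\ge\tfrac18\,\theta\cdot\Gamma_\ell\theta .$$
This is (b).
\end{proof}

By (a), the indicator of $A_\ell^{-1}B_\ell$ converges almost everywhere to that of the ball of radius $2\sqrt2$. Together with (b), this gives a constant $c>0$ such that
\begin{equation}\label{v.det}
v_\ell^2\sim c/\det\Gamma_\ell\qquad(\ell\to\infty,\ \ell\in\GG).
\end{equation}

\subsection{The off-diagonal terms}
Let
$$Q_\ell=(B_\ell\times B_\ell)\setminus(B_{\ell+1}\times B_{\ell+1}),\qquad \Omega(\theta,\eta)=q(\theta)^{-4}q(\eta)^{-4}q(\theta+\eta)^{-2}.$$

\begin{lemma}\label{lem.domination}
One has $|\Psi_n^M|\lesssim|\varphi(\theta)|^M\Omega$ and $|\Upsilon_n|\lesssim\Omega$, and
$$\iint_{Q_\ell}\Omega\lesssim v_\ell^2,\qquad \iint_{B_L\times B_L}\big(|\Psi_n^0|+|\Upsilon_n|\big)\lesssim1 .$$
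Moreover, for $r\ge1$, the part of $Q_\ell$ on which $\min(q(\theta),q(\eta),q(\theta+\eta))\le2^{1-\ell-r}$ contributes $O(2^{-r}v_\ell^2)$ to the first integral.
\end{lemma}
\begin{proof}
Let $u=\min(n,1/|a|)$, so that $|\alpha_m|\le2u$ for $m\le n$. Since $1-|\varphi|\le|a|$,
$$\sum_{m<n}|\alpha_{m+1}-\alpha_m|\le\min\Big(n,\frac1{1-|\varphi|}\Big)\le\frac{u|a|}{1-|\varphi|}.$$
Summation by parts in $l$ therefore gives
$$|K_n|\lesssim\frac{n\,u(\theta)^2u(\eta)^2}{|a(\theta+\eta)|}\Big(\frac{|a(\theta)|}{1-|\varphi(\theta)|}+\frac{|a(\eta)|}{1-|\varphi(\eta)|}\Big).$$
By Cauchy--Schwarz, $|D|^2\le4(1-|\varphi(\theta)|)(1-|\varphi(\eta)|)$. Since $|\hat g_M|\le2|\varphi|^M/|a|$, we obtain
\begin{equation}\label{Psi.bound}
|\Psi_n^M|\lesssim|\varphi(\theta)|^M\,\frac{u(\theta)^2u(\eta)^2}{|a(\theta+\eta)|}\le|\varphi(\theta)|^M\Omega .
\end{equation}
The bound on $\Upsilon_n$ is immediate.

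Splitting according to whether $q(\theta+\eta)\le2^{1-\ell}$ and using \eqref{v.mono}, we have uniformly in $\eta$
\begin{equation}\label{shifted}
\int_{\theta\in B_\ell}q(\theta+\eta)^{-2}\lesssim v_\ell2^{-3\ell}.
\end{equation}
On $Q_\ell$ we may assume by symmetry that $\theta\notin B_{\ell+1}$, so that $q(\theta)^{-4}\le2^{4\ell}$. Integrating first in $\theta$ and then in $\eta$ gives the bound $2^{4\ell}\cdot v_\ell2^{-3\ell}\cdot v_\ell2^{-\ell}=v_\ell^2$. By \eqref{v.mono}, the restriction $\eta\in B_{\ell+r}$ gains a factor $2^{-r}$, and the restriction $q(\theta+\eta)\le2^{1-\ell-r}$ gains a factor $2^{-3r}$.

Finally, \eqref{Psi.bound} and \eqref{shifted} bound the integral of $|\Psi_n^0|$ over $B_L\times B_L$ by $O(n^4|B_L|2^{-3L})=O(1)$. The integral of $|\Upsilon_n|$ over this set is at most $n(\int_{B_L}q^{-4})^2=O(1)$.
\end{proof}

\begin{lemma}\label{lem.limit}
Let $\kappa=(\log4)/(48\pi^4)$. As $\ell\to\infty$ in $\GG$ and $n4^{-\ell}\to\infty$,
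$$\det\Gamma_\ell\iint_{Q_\ell}\Upsilon_n\to\kappa,\qquad \det\Gamma_\ell\iint_{Q_\ell}\Psi_n^0\to4\kappa .$$
\end{lemma}
\begin{proof}
Substitute $\theta=A_\ell\xi$ and $\eta=A_\ell\zeta$. The Jacobian is $2^{-10\ell}/\det\Gamma_\ell$. By Lemma \ref{lem.scales}, the new domains are uniformly bounded, and their indicators converge almost everywhere to that of
$$Q=\{\sqrt2<\max(|\xi|,|\zeta|)\le2\sqrt2\}.$$

Fix $\xi,\zeta$ such that $\xi$, $\zeta$ and $\xi+\zeta$ are nonzero. At each of the points $\theta$, $\eta$ and $\theta+\eta$, Lemma \ref{lem.scales}(a) gives $1-|\varphi|\sim|a|\sim a$ and $n|a|\to\infty$. Hence $\alpha_n(\theta+\eta)\sim1/a(\theta+\eta)$. Also $a(\theta)a(\eta)\omega_m$ is bounded by $4$, and tends to $1$ uniformly in $m\ge\varepsilon n$, for each $\varepsilon>0$. Summing the geometric series in $l$, we deduce
$$K_n\sim\frac{n}{a(\theta)^2a(\eta)^2a(\theta+\eta)}.$$
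Moreover $4^\ell D=4^\ell\big(a(\theta)+a(\eta)-a(\theta+\eta)-a(\theta)a(\eta)\big)\to-\xi\cdot\zeta$. Writing $\vartheta$ for the angle between $\xi$ and $\zeta$, we conclude that
$$2^{-10\ell}\Upsilon_n\to\Upsilon:=\frac{32}{|\xi|^4|\zeta|^4|\xi+\zeta|^2},\qquad 2^{-10\ell}\Psi_n^0\to16\cos^2\vartheta\cdot\Upsilon .$$

Outside the exceptional part in Lemma \ref{lem.domination}, the rescaled integrands are bounded by a constant depending on $r$. By \eqref{v.det}, that part contributes $O(2^{-r})$ after multiplication by $\det\Gamma_\ell$. So we may pass to the limit under the integrals.

It remains to compute them. The unit sphere of $\R^5$ has area $8\pi^2/3$, and the angle between two uniform directions has density $\frac34\sin^3\vartheta$. Let $t\in(0,1)$ be the ratio of the smaller norm to the larger one, and recall that $\int_0^1(1+2t\cos\vartheta+t^2)^{-1}dt=\vartheta/(2\sin\vartheta)$. Polar coordinates give, for bounded $f$,
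$$\frac1{(2\pi)^{10}}\iint_Qf(\vartheta)\Upsilon\,d\xi\,d\zeta=\frac{32\cdot2\log2}{(2\pi)^{10}}\Big(\frac{8\pi^2}3\Big)^2\cdot\frac38\int_0^\pi f(\vartheta)\,\vartheta\sin^2\vartheta\,d\vartheta .$$
The last integral equals $\pi^2/4$ for $f=1$, and $\pi^2$ for $f=16\cos^2$. The two limits are thus $\kappa$ and $4\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.energy}]
If $V_n$ is bounded, Lemma \ref{lem.domination} shows that $\Omega$ is integrable. Then (ii) follows from \eqref{var.exact}, \eqref{Lambda.exact}, Lemma \ref{lem.diagonal} and dominated convergence.

Suppose that $V_n\to\infty$, and split $\T\times\T$ into $Q_0,\dots,Q_{L-1}$ and $B_L\times B_L$. By Lemmas \ref{lem.scales} and \ref{lem.domination}, the last set and the scales outside $\GG$ contribute $O(1)$ to the integrals of $\Upsilon_n$ and $\Psi_n^0$. For fixed $r$, so do the scales $\ell\le r$ and $\ell\ge L-r$. Lemma \ref{lem.limit} applies to the remaining scales as $r\to\infty$. Using also \eqref{v.det} and Lemma \ref{lem.diagonal}, we obtain
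\begin{equation}\label{final}
\Lambda_n\sim\kappa\sum_{\ell\in\GG,\ \ell\le L}\frac1{\det\Gamma_\ell}\sim cV_n,\qquad \frac{\var(\EE_n)}n\sim4\Lambda_n .
\end{equation}
This is (i).

If $X$ is centered and square integrable, then $\Gamma_\ell\to\Gamma$ and $\GG$ contains all large integers. So $V_n\to\infty$, and \eqref{final} gives $\Lambda_n\sim\kappa\log_4n/\det\Gamma$. Otherwise $v_\ell\to0$, and $\Lambda_n\lesssim V_n=o(\log n)$. This proves (iii).
\end{proof}

\begin{remark}\label{rem.example}
Suppose that $X$ has independent symmetric coordinates, that four of them are bounded, and that the fifth satisfies $\bP[|X^{(5)}|>x]\sim x^{-2}$. Then (a) and (b) of Lemma \ref{lem.scales} hold along all integers, and $\det\Gamma_\ell\sim c\ell$. So \eqref{final} gives $\sigma_n^2\sim c'\,n\log\log n$.
\end{remark}

\section{Proof of Proposition \ref{prop.lower}}\label{sec.lower}

The lower bounds in \cite{ASS18} and \cite{CSS} use backtracks or loops of the walk, which need not exist here. We permute steps instead. Assume throughout this section that $\sigma_n^2=o(n)$. We will reach a contradiction.

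\subsection{Invariance under permutations}
The definition of $\delta_A(y)$ in \eqref{delta} makes sense for infinite $A$, and is continuous along increasing sequences of sets. For a finite set $B=\{y_1,\dots,y_k\}$, let
$$\Phi_A(B)=\sum_{i=1}^k\delta_{A\cup\{y_1,\dots,y_{i-1}\}}(y_i).$$
For finite $A$ this equals $\cp(A\cup B)-\cp(A)$. So it does not depend on the enumeration of $B$, for any $A$. A union bound gives
\begin{equation}\label{lipschitz}
0\le\Phi_A(B)-\Phi_{A\cup A'}(B)\le\sum_{y\in B}\sum_{z\in A'}g(z-y).
\end{equation}

A \emph{step} is an element of the support of $\mu$, and a \emph{word} is a finite sequence of steps. We write $[\w]$ for the set of partial sums of a word $\w$, including $0$, and $x^k$ for $k$ repetitions of $x$.

\begin{lemma}\label{lem.perm}
Let $\w'$ be a permutation of a word $\w$ with sum $s$, and let $A=\RR(-\infty,0]\cup(s+\RR[0,\infty))$. Then
\begin{equation}\label{perm.random}
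\E\,\Phi_A([\w])=\E\,\Phi_A([\w']).
\end{equation}
Moreover, for every nonzero step $c$, the set $U=\{-jc:j\ge0\}\cup\{s+jc:j\ge0\}$ satisfies
\begin{equation}\label{perm.line}
\Phi_U([\w])=\Phi_U([\w']).
\end{equation}
\end{lemma}
\begin{proof}
Cut the increments into consecutive blocks having the length of $\w$. By independence,
$$\sigma_n^2\ge\sum_{\text{blocks}}\var\big(\E[C_n\mid\text{block}]\big).$$
As the distance from a block to $\{0,n\}$ tends to infinity, $\E[C_n\mid\text{block}=\w]-\E[C_n\mid\text{block}=\w']$ converges to the difference between the two sides of \eqref{perm.random}. If this difference were nonzero, $\sigma_n^2$ would be at least of order $n$.

Now apply \eqref{perm.random} to the words $(c^k,\w,c^k)$ and $(c^k,\w',c^k)$, and translate by $-kc$. After cancelling the common contribution of $U_k=\{-jc,\,s+jc:0\le j\le k\}$, we get $\E\,\Phi_{U_k\cup A_k}([\w])=\E\,\Phi_{U_k\cup A_k}([\w'])$, where
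$$A_k=(-kc+\RR(-\infty,0])\cup(s+kc+\RR[0,\infty)).$$
By \eqref{lipschitz}, and since $G*g$ vanishes at infinity, removing $A_k$ changes each side by $o(1)$. Letting $k\to\infty$ gives \eqref{perm.line}.
\end{proof}

\subsection{Walks with infinite support}
Choose nonzero steps $b$ and $c$ with $b\ne\pm c$. Apply \eqref{perm.random} to $(x,b,x,c,x)$ and $(x,b,c,x,x)$, and let the step $x$ tend to infinity. The interior points of each path form two clusters, which move away from each other and from the endpoints. By \eqref{lipschitz}, the limit of the identity is
$$\cp\{0,b\}+\cp\{0,c\}=\cp\{0,b,b+c\}+\cp\{0\}.$$
By translation invariance, this says that $\delta_{\{b\}}(0)=\delta_{\{b,b+c\}}(0)$.

Compare the two factors in \eqref{delta}. Both factors of $\delta_{\{b\}}(0)$ are positive, because the first step may be very long and $G$ vanishes at infinity. Adding the point $b+c$ cannot increase the first factor. It strictly decreases the second one. Indeed, with positive probability the walk takes the steps $c$ and $b$, then a very long step, and never visits $\{0,b\}$ at a positive time. This is a contradiction.

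\subsection{Walks with finite support}
We only use \eqref{perm.line}. Conditioning the steps to be nonzero multiplies all the $\delta_A(y)$ by the same constant, so we may assume that $\mu(0)=0$.

Let $\Pi$ be a plane spanned by two steps. The walk modulo $\Pi$ generates a copy of $\Z^3$, so it is transient by the argument of Lemma \ref{lem.green}. Thus
\begin{equation}\label{escape}
\bP_y[H_\Pi^+=\infty]=\hP_y[H_\Pi^+=\infty]=:\rho>0\qquad(y\in\Pi\cap\Z^5).
\end{equation}

\underline{Case 1: some nonempty word $(x_1,\dots,x_k)$ has sum zero.} Take a step $c$ that is not parallel to $x_1$. Let $\w=(x_1^N,\dots,x_k^N)$, and let $\w'$ consist of $N$ repetitions of $(x_1,\dots,x_k)$. Then $U=\Z c$ and $\Phi_U([\w'])\le k$. On the other hand \eqref{escape} gives
$$\Phi_U([\w])\ge\Phi_U(\{x_1,2x_1,\dots,Nx_1\})\ge N\rho^2 .$$
This contradicts \eqref{perm.line} for large $N$.

If Case 1 does not occur, then $0$ is not in the convex hull of the steps, since otherwise it would be a rational convex combination of them. So some linear form increases strictly along every path. We assume this in the two remaining cases.

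\underline{Case 2: there are two steps of the form $c$ and $2c$.} Let $\nu(k)$ be the probability that the first return to $\Z c$ occurs at $kc$. Let $\rho_0=1-\sum_k\nu(k)$, which is positive by \eqref{escape}. For $2\le k\le K$, the words $\w_k=(2c,c^{k-2},2c,c^{K-k})$ are permutations of one another, and
$$U\cup[\w_k]=\Z c\setminus\{c,(k+1)c\}.$$
Filling in the two holes produces $\Z c$, whatever the value of $k$. So by \eqref{perm.line} the quantity
$$\delta_{\Z c\setminus\{c,(k+1)c\}}(c)+\delta_{\Z c\setminus\{(k+1)c\}}((k+1)c)=\rho_0\big(\rho_0+\nu(k)\rho_0\big)+\rho_0^2$$
does not depend on $k$. As $K$ is arbitrary, $\nu(k)=\nu(2)\ge\mu(2c)>0$ for all $k\ge2$. This is impossible.

\underline{Case 3: no step is twice another.} The cone generated by the steps is pointed and has at least two extreme rays. Let $b$ and $c$ be the shortest steps on two different extreme rays. Then $(b,b)$ is the only word with sum $2b$, and $(c,c)$ is the only word with sum $2c$.

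Let $m=b+c$. Consider the four words made of $(b,c)$ or $(c,b)$, followed by $(b,c)$ or $(c,b)$. Their sets of partial sums are $\{0,y,m,z,2m\}$, with $y\in\{b,c\}$ and $z\in\{m+b,m+c\}$. Let $A=U\cup\{m\}$, which lies in the plane spanned by $b$ and $c$. The reversed walk started at $y$ cannot visit $z$. Hence
$$\Phi_A(\{y,z\})=\delta_A(y)+\delta_A(z)-d(y,z),\qquad d(y,z)=\hP_y[H_A=\infty]\;\bP_y[H_{\{z\}}<\infty,\ H_A=\infty].$$
By \eqref{perm.line} the left side is the same for the four words, so
$$d(b,m+b)+d(c,m+c)=d(b,m+c)+d(c,m+b).$$
The right side vanishes, because any path from $b$ to $m+c$, or from $c$ to $m+b$, passes through $m$. But the path $b,\,2b,\,m+b$ avoids $A$, so $d(b,m+b)\ge\rho^2\mu(b)\mu(c)>0$ by \eqref{escape}. This contradiction completes the proof of Proposition \ref{prop.lower}. \qed

\section{Proof of Theorem B}\label{sec.B}

Let $\rho_n=\sqrt{nV_n}$, so that $\sigma_n\sim c\rho_n$ by \eqref{sigma.V}. Note that $\sqrt2\rho_n\le\rho_{2n}\lesssim\rho_n$. Set $Y(i,j)=\cp(\RR[i,j])-\gamma(j-i)$. By \eqref{chi.I}, the defect $Y(i,j)+Y(j,k)-Y(i,k)$ lies between $0$ and a copy of $I_{n,n}$ as soon as $j-i\le n$ and $k-j\le n$. By Lemma \ref{lem.moments},
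\begin{equation}\label{defect}
\|I_{n,n}\|_p\lesssim\rho_n/\sqrt{\log(2n)} .
\end{equation}

\underline{Step 1: moments.} Iterate the identity $2\E[Y(0,n)]=\E[Y(0,2n)]+\E[\chi_{n,n}]$. Since $\E[Y(0,n)]=o(n)$ and $V_{2^tn}\lesssim(1+t)V_n$, we get
\begin{equation}\label{mean}
0\le\E[Y(0,n)]=\sum_{t\ge0}2^{-t-1}\E[\chi_{2^tn,2^tn}]\lesssim\rho_n/\sqrt{\log(2n)} .
\end{equation}
Next we claim that for every even $p\ge4$, and $n$ a power of two,
\begin{equation}\label{maximal}
\Big\|\max_{k\le n}|Y(0,k)|\Big\|_p\lesssim\rho_n .
\end{equation}
Let $y_n=Y(0,n)-\E[Y(0,n)]$, and let $y_n'$ be an independent copy. Assume that $\|y_n\|_{p-2}\lesssim\rho_n$, which is true for $p=4$. The binomial formula gives $\E[(y_n+y_n')^p]\le2\E[y_n^p]+O(\rho_n^p)$. Hence $\|y_{2n}\|_p\le2^{1/p}\|y_n\|_p+O(\rho_n)$. Since $2^{1/p}<\sqrt2$, this yields $\|y_n\|_p\lesssim\rho_n$, and by induction the same holds for every even $p$.

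Now write $M_n$ for the maximum in \eqref{maximal}. Then $M_{2n}$ is at most the larger of two copies of $M_n$, plus $|Y(0,n)|$, plus a copy of $I_{n,n}$. So $\|M_{2n}\|_p\le2^{1/p}\|M_n\|_p+O(\rho_n)$, and \eqref{maximal} follows in the same way.

\underline{Step 2: independent blocks.} Take $[0,2]$ as a first block. For each $k\ge1$, cut $[2^k,2^{k+1}]$ into $2^{\lfloor\log_2k\rfloor}$ blocks of equal length. Let $0=t_0<t_1<\dots$ be the endpoints of the blocks, and define
$$Y_j=Y(t_{j-1},t_j)-\E[Y(t_{j-1},t_j)],\qquad Z_n=\sum_{j:\,t_j\le n}Y_j .$$
The $Y_j$ are independent. Fix $p=40$ and $K\ge2$, and write $\rho=\rho_{2^K}$.

Suppose first that $n\in[2^K,2^{K+1}]$ is the endpoint of a block. For each $k\le K$, merge the blocks of $[2^k,2^{k+1}]\cap[0,n]$ in pairs, in $O(\log(k+1))$ rounds. A round with pieces of length at most $m$ has at most $2^k/m$ defects. These are independent, and $\log(2m)\asymp k$. By \eqref{defect} and the Marcinkiewicz--Zygmund inequality, their centered sum has $L^p$ norm $O(\rho_{2^k}/\sqrt k)$. The same bound holds for the defect created by joining this interval to $[0,2^k]$. Summing over $k$ and using \eqref{mean}, we get
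$$\|Y(0,n)-Z_n\|_p\lesssim\rho\log K/\sqrt K .$$

For a block $[t_j,t_{j+1}]\subset[2^K,2^{K+1}]$, the bounds \eqref{defect} and \eqref{maximal} give
$$\Big\|\max_{t_j\le n\le t_{j+1}}|Y(0,n)-Y(0,t_j)|\Big\|_p\lesssim\rho/\sqrt K .$$
There are at most $K$ such blocks, so
\begin{equation}\label{blocks}
\Big\|\max_{2^K\le n\le2^{K+1}}|Y(0,n)-Z_n|\Big\|_p\lesssim K^{1/p}\,\frac{\rho\log K}{\sqrt K}\lesssim\rho K^{-0.45}.
\end{equation}
By Markov's inequality and the Borel--Cantelli lemma, this maximum is almost surely $O(\rho K^{-0.41})$. It also follows from \eqref{blocks} that $|\var(Z_n)-\sigma_n^2|\lesssim\rho^2K^{-0.45}$ for these values of $n$.

\underline{Step 3: embedding.} We use Skorokhod's embedding theorem (see \cite[Appendix I]{HH}). On an enlarged space, it provides a Brownian motion $\beta$ and independent variables $\tau_j\ge0$ such that
$$Z_n=\beta(T_n),\quad T_n=\sum_{j:\,t_j\le n}\tau_j,\qquad \E[\tau_j]=\E[Y_j^2],\qquad \|\tau_j\|_p\lesssim\|Y_j\|_{2p}^2 .$$
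By \eqref{maximal}, each of the at most $k$ blocks in $[2^k,2^{k+1}]$ has $\|\tau_j\|_p\lesssim\rho_{2^k}^2/k$. The inequalities of Doob and Marcinkiewicz--Zygmund then give
$$\Big\|\max_{n\le2^{K+1}}|T_n-\var(Z_n)|\Big\|_p\lesssim\rho^2K^{-1/2}.$$
So almost surely, for all large $K$ and all $n\in[2^K,2^{K+1}]$, we have $|T_n-\sigma_n^2|\le\rho^2K^{-0.41}$.

For fixed $C$, consider the event that $|\beta(t)-\beta(s)|>\rho K^{-1/5}$ for some $s,t\le C\rho^2$ with $|t-s|\le\rho^2K^{-0.41}$. Its probability is $O(K\exp(-cK^{0.01}))$, which is summable. Therefore, almost surely,
$$|C_n-\gamma n-\beta(\sigma_n^2)|\le|Y(0,n)-Z_n|+|\beta(T_n)-\beta(\sigma_n^2)|=O\big(\sigma_n(\log n)^{-1/5}\big).$$

Finally, $\sigma_n^2$ is regularly varying with index one. Thus $\sigma^2_{\lfloor nt\rfloor}/\sigma_n^2\to t$ uniformly on $[0,1]$, $\sigma_{n+1}/\sigma_n\to1$, and $\log\log\sigma_n^2\sim\log\log n$. The functional central limit theorem now follows by Brownian scaling, and the law of the iterated logarithm follows from the one for $\beta$. \qed

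\begin{thebibliography}{99}
\bibitem{AP} A. Adhikari and J. Park. Capacity of the range of random walk: moderate deviations in dimensions 4 and 5. arXiv:2507.05585.
\bibitem{ASS18} A. Asselah, B. Schapira and P. Sousi. Capacity of the range of random walk on $\Z^d$. \emph{Trans. Amer. Math. Soc.} 370 (2018), 7627--7645.
\bibitem{ASS19} A. Asselah, B. Schapira and P. Sousi. Capacity of the range of random walk on $\Z^4$. \emph{Ann. Probab.} 47 (2019), 1447--1497.
\bibitem{BK} R. F. Bass and T. Kumagai. Laws of the iterated logarithm for the range of random walks in two and three dimensions. \emph{Ann. Probab.} 30 (2002), 1369--1396.
\bibitem{Chang} Y. Chang. Two observations on the capacity of the range of simple random walks on $\Z^3$ and $\Z^4$. \emph{Electron. Commun. Probab.} 22 (2017).
\bibitem{Chen} X. Chen. \emph{Random Walk Intersections: Large Deviations and Related Topics}. Amer. Math. Soc., 2010.
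\bibitem{CSS} W. Cygan, N. Sandri\'c and S. \v Sebek. CLT for the capacity of the range of stable random walks. arXiv:1904.05695.
\bibitem{DO} A. Dembo and I. Okada. Capacity of the range of random walk: the law of the iterated logarithm. \emph{Ann. Probab.} 52 (2024). arXiv:2208.02184.
\bibitem{DE} A. Dvoretzky and P. Erd\H os. Some problems on random walk in space. \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.} (1951), 353--367.
\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{Hoe} W. Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948), 293--325.
\bibitem{JO} N. C. Jain and S. Orey. On the range of random walk. \emph{Israel J. Math.} 6 (1968), 373--380.
\bibitem{JP} N. C. Jain and W. E. Pruitt. The range of transient random walk. \emph{J. Analyse Math.} 24 (1971), 369--393.
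\bibitem{LG} J.-F. Le Gall. Propri\'et\'es d'intersection des marches al\'eatoires. I. \emph{Comm. Math. Phys.} 104 (1986), 471--507.
\bibitem{MSS} R. Mrazovi\'c, N. Sandri\'c and S. \v Sebek. Capacity of the range of random walks on groups. arXiv:2103.04588.
\bibitem{Sch} B. Schapira. Capacity of the range in dimension 5. \emph{Ann. Probab.} 48 (2020), 2988--3040. arXiv:1904.11183.
\bibitem{Yor} M. Yor. Renormalisation et convergence en loi pour les temps locaux d'intersection du mouvement brownien dans $\R^3$. \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985.
\end{thebibliography}

\end{document}
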